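\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{qu}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Zs}{\mathscr Z}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\En}{\mathcal E}
\newcommand{\gO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\osc}{osc}

\title{Small eigenvalues of degenerating Kähler-Einstein manifolds}
\author{Claude}
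\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the leading term of the first eigenvalues of the Laplacian along a one-parameter degeneration of canonically polarized Kähler-Einstein manifolds, in any dimension and for any stable limit. After multiplication by $\log|t|^{-1}$, they converge to the spectrum of a weighted graph. Its vertex masses are given by the hybrid limit of the volume forms, and its conductances are intersection numbers.
We prove the same for metrics induced by a Kähler form on the total space, as predicted by J.~Cao.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\X\to\D$ be a proper family over the unit disk, whose fibers $X_t$, $t\neq0$, are connected $n$-dimensional manifolds equipped with Kähler metrics. We write
$$0=\lambda_0(t)<\lambda_1(t)\le\lambda_2(t)\le\cdots$$
for the eigenvalues of the Laplacian on functions. When $X_t$ breaks into $N$ pieces as $t\to0$, one expects $\lambda_1(t),\dots,\lambda_{N-1}(t)$ to tend to zero. The \emph{small eigenvalue problem} asks for their asymptotics in terms of the geometry of the central fiber $X_0$.

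For hyperbolic curves the answer is classical. Schoen, Wolpert and Yau \cite{SWY} showed that small eigenvalues are comparable to lengths of separating multicurves. Colbois \cite{Co} and Burger \cite{Bu} related them to a weighted graph, whose spectrum gives the exact leading term. These results rest on the explicit form of the metric on a collar.

For metrics induced from the total space, Yoshikawa \cite{Yo} proved continuity of the spectrum in projective families. Dai and Yoshikawa \cite{DY} showed that for curves with reduced limit the small eigenvalues have order $1/\log|t|^{-1}$, and found the asymptotics of their product. Cao \cite{Cao} recently obtained the order of magnitude in higher dimension. He also proposed a non-archimedean picture, according to which the rescaled eigenvalues should converge to those of a weighted Laplacian on the dual graph, for every $N$.

The analogue of the hyperbolic metric in dimension $n\ge2$ is the Kähler-Einstein metric of a canonically polarized manifold. It behaves very differently from an induced metric: its diameter may blow up, and it collapses near the non-klt locus of $X_0$. The collapsing region is well understood for normal crossing degenerations \cite{Ti,Ru}. For an arbitrary stable limit, Song \cite{So} proved convergence on the regular part of $X_0$. Pille-Schneider \cite{PS} deduced that the volume forms converge, on the hybrid space of \cite{BJ}, to a sum of Dirac masses at the divisorial valuations given by the components of $X_0$.

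We show that this atomic measure is the vertex measure of a graph which governs the bottom of the spectrum. By a \emph{stable degeneration} we mean a projective family $\X\to\D$ as above, smooth over $\D^*$, such that $\X$ is normal, $(\X,X_0)$ is log canonical and $K_{\X}$ is relatively ample. Any algebraic degeneration of canonically polarized manifolds has such a model after a finite base change \cite{Ko}. The fiber $X_0=\sum_{i=1}^ND_i$ is then reduced and nodal in codimension one. At a general point of an $(n-1)$-dimensional component $Z$ of $D_i\cap D_j$, $i\ne j$, the total space has an equation $xy=t^{\ell_Z}$. We set
\begin{equation}\label{weights}
m_i=(K_{\X}^n\cdot D_i),\qquad c_{ij}=\sum_{Z\subset D_i\cap D_j}\frac{(K_{\X}^{n-1}\cdot Z)}{\ell_Z},
\end{equation}
and let $0=\Lambda_0<\Lambda_1\le\dots\le\Lambda_{N-1}$ be the eigenvalues of the operator on $\R^N$ given by
\begin{equation}\label{graph}
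(\Delta_\Gamma a)_i=\frac1{m_i}\sum_{j\ne i}c_{ij}(a_i-a_j).
\end{equation}

\begin{theoA}
Let $\X\to\D$ be a stable degeneration, and equip $X_t$ with the Kähler-Einstein metric $g_t$ such that $\Ric(g_t)=-g_t$.
\begin{enumerate}
\item[i)] For $1\le k\le N-1$ we have, as $t\to0$,
$$\lambda_k(t)\sim\frac{n\Lambda_k}{\log|t|^{-1}}.$$
\item[ii)] There is $c>0$ such that $\lambda_N(t)\ge c\,(\log\log|t|^{-1})^{-n}$ for small $t$.
\item[iii)] If $\X$ is smooth and $X_0$ has simple normal crossings, then $\lambda_N(t)\ge c$ for small $t$.
\end{enumerate}
\end{theoA}

For $n=1$, part i) is Burger's formula, since the geodesic around the node $xy=t^\ell$ has length asymptotic to $2\pi^2/(\ell\log|t|^{-1})$. Parts i) and ii) make no assumption on the singularities of the stable limit. They show that $N$ is the number of eigenvalues which are $O(1/\log|t|^{-1})$. We do not know whether the stronger bound iii) holds for all stable degenerations.

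In section 1 we attach masses $m_i$, conductances $c_{ij}$ and eigenvalues $\Lambda_k$ to any normal polarized model with reduced central fiber. With these weights, Cao's prediction holds.

\begin{theoB}
Let $(\Zs,\theta)$ be a connected normal Kähler space with a proper surjective map to $\D$, which is smooth with connected $n$-dimensional fibers over $\D^*$. Let $\ell$ be a common multiple of the multiplicities of the central fiber, and $\X$ the normalized base change of degree $\ell$. Let $N$ and $\Lambda_k$ be attached to $(\X,\theta)$. Then the eigenvalues of the induced Kähler forms $\theta_t$ satisfy
$$\lambda_k(\theta_t)\sim\frac{n\ell\Lambda_k}{\log|t|^{-1}}\quad(1\le k\le N-1),\qquad\liminf_{t\to0}\lambda_N(\theta_t)>0.$$
If $\Zs$ is smooth with reduced central fiber $\sum D_i$, one can take $\ell=1$, and then $m_i=(\theta^n\cdot D_i)$ and $c_{ij}=(\theta^{n-1}\cdot D_i\cdot D_j)$.
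\end{theoB}

Both theorems come from a statement about metrics whose volume does not escape to the singular locus. The terms are defined in sections 1.1 and 2.1.

\begin{theoC}
Let $(\X,\theta)$ be a polarized model, and let $\omega_t\in[\theta_t]$ be Kähler forms which converge without loss of mass. Then
$$\limsup_{t\to0}\ \log|t|^{-1}\,\lambda_k(\omega_t)\le n\Lambda_k\qquad(0\le k\le N-1).$$
If moreover $\log|t|^{-1}\lambda_N(\omega_t)\to\infty$, then $\log|t|^{-1}\lambda_k(\omega_t)\to n\Lambda_k$ for these $k$.
\end{theoC}

The main idea is taken from \cite{PS}. There the hybrid limit of $\omega_t^n$ is found without any knowledge of the collapsing region, because the mass visible on the regular part of $X_0$ already equals the cohomological total. We apply this count to the mixed measures $\gamma\wedge\omega_t^{n-1}$, where $\gamma$ is a semi-positive form on a resolution of $\X$. It produces test functions whose Laplacian has almost no mass near the singular locus, although their gradient lives there. Integration by parts against them computes the limit of the Dirichlet forms.

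One must also exclude very small eigenvalues created inside the collapsing region. For this we prove a comparison between the spectra of two cohomologous Kähler forms (proposition \ref{compare}). It uses only a lower Ricci bound for one of them, and its loss is polynomial in the oscillation of the relative potential.

The paper is organized as follows. Section 1 constructs the graph and the test functions. Section 2 contains the metric estimates. In section 3 we derive theorems A and B from theorem C, which we then prove. Section 4 treats the heat flow on the hybrid space and the example of hypersurfaces.

\subsubsection*{Conventions and notation}
We set $dd^c=\frac i\pi\partial\bar\partial$ and $L=\log|t|^{-1}$. The disk is shrunk whenever necessary, and $c,C$ denote positive constants independent of $t$.

To a Kähler form $\omega$ we attach the Riemannian metric $g$ with Kähler form $2\pi\omega$, so that the Kähler-Einstein form in $c_1(K_X)$ has $\Ric(g)=-g$. The Laplacian and the Dirichlet form are
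$$\Delta_\omega f=-\frac{n\,dd^cf\wedge\omega^{n-1}}{\omega^n},\qquad\En_\omega(f)=\int|\nabla f|^2\omega^n=n\int df\wedge d^cf\wedge\omega^{n-1}.$$
The eigenvalues $\lambda_k(\omega)$ of $\Delta_\omega$ are numbered from $k=0$, with multiplicity. A quadratic form and its polarization are denoted by the same letter. We omit pull-backs of forms from the notation.

\section{Models and graphs}

\subsection{The graph of a polarized model}

\begin{defn}
A \emph{polarized model} $(\X,\theta)$ consists of:
\begin{enumerate}
\item[i)] a normal Kähler space $\X$, proper and flat over $\D$, smooth with connected $n$-dimensional fibers over $\D^*$, and with reduced central fiber $X_0=\sum_{i\in I}D_i$, $I=\{1,\dots,N\}$;
\item[ii)] a smooth closed semi-positive $(1,1)$-form $\theta$ on $\X$, such that $\int_Z\theta^{\dim Z}>0$ for every irreducible subvariety $Z\subset X_0$.
\end{enumerate}
\end{defn}

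We put $m_i=\int_{D_i}\theta^n$ and $V=\sum m_i=\int_{X_t}\theta^n$. We equip $\R^I$ with the scalar product $\langle a,a'\rangle=\sum m_ia_ia_i'$, and write $(e_i)$ for its standard basis.

By a \emph{resolution} we mean a projective modification $\rho:\Y\to\X$ which is an isomorphism outside $\Sing(X_0)$, such that $\Y$ is smooth and $Y_0=\sum_{j\in J}b_jE_j$ has simple normal crossing support. We view $I$ as a subset of $J$, with $E_i$ the strict transform of $D_i$. Thus $b_i=1$ for $i\in I$, and $\dim\rho(E_j)\le n-1$ for $j\notin I$. By Hironaka's theorem there is a resolution carrying an effective exceptional divisor $F$ such that $-F$ is $\rho$-ample. Every positive-dimensional fiber of $\rho$ then lies in the support of $F$.

For $x\in\R^J$ set $G_x=\sum x_jb_jE_j$. Since $Y_0$ is principal,
\begin{equation}\label{network}
-(G_x^2\cdot\theta^{n-1})=\sum_{j<l}w_{jl}(x_j-x_l)^2,\qquad w_{jl}=b_jb_l\int_{E_j\cap E_l}\theta^{n-1}.
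\end{equation}
Note that $w_{jl}\ge0$, with $w_{jl}>0$ exactly when $\rho(E_j\cap E_l)$ has dimension $n-1$.

For $a\in\R^I$, let $Q(a)$ be the minimum of \eqref{network} over all $x$ extending $a$. An extension $x$ is a minimizer if and only if
\begin{equation}\label{harmonic}
(G_x\cdot E_j\cdot\theta^{n-1})=0\qquad\text{for all }j\notin I,
\end{equation}
and in that case
\begin{equation}\label{flux}
Q(a,e_i)=-(G_x\cdot E_i\cdot\theta^{n-1})\qquad\text{for all }i\in I.
\end{equation}
For $n=1$, $G_x$ is Mumford's numerical pull-back of $\sum a_iD_i$ \cite{Mu}. By the projection formula, condition \eqref{harmonic} and the right-hand side of \eqref{flux} are preserved by pull-back to a higher resolution. So $Q$ does not depend on $\Y$.

\begin{lem}
We have $Q(a)=\sum_{i<j}c_{ij}(a_i-a_j)^2$ with $c_{ij}=c_{ji}\ge0$, and $c_{ij}>0$ if and only if $\dim D_i\cap D_j=n-1$. The graph $\Gamma$ on $I$ whose edges are these pairs is connected.
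\end{lem}

\begin{proof}
We use a resolution with a divisor $F$ as above, and eliminate the exceptional vertices one at a time by the identity
$$\min_{x_0}\sum_lw_l(x_0-x_l)^2=\sum_{l<l'}\frac{w_lw_{l'}}{w}(x_l-x_{l'})^2,\qquad w=\sum_l w_l>0.$$
Isolated vertices are discarded. This gives the stated form of $Q$. It also shows that $c_{ij}>0$ exactly when $i$ and $j$ are joined by a path of edges of positive weight whose interior vertices are exceptional.

The interior vertices of such a path all have the same $(n-1)$-dimensional image, which lies in $D_i\cap D_j$. If there is no interior vertex, $\rho(E_i\cap E_j)$ has dimension $n-1$. In both cases $\dim D_i\cap D_j=n-1$.

Conversely, suppose that $\dim D_i\cap D_j=n-1$. Pick $z\in D_i\cap D_j$ outside all the sets $\rho(E_l\cap E_{l'})$ with $w_{ll'}=0$. The fiber $\rho^{-1}(z)$ is connected and meets $E_i$ and $E_j$. It is either a point or covered by exceptional divisors, so it yields a path as required.

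Finally, $X_0$ is a connected Cartier divisor in a normal space. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, it remains connected after removing an analytic subset of dimension at most $n-2$. Hence $\Gamma$ is connected.
\end{proof}

We define $\Delta_\Gamma$ by \eqref{graph}, so that $\langle\Delta_\Gamma a,a\rangle=Q(a)$. Its eigenvalues are $0=\Lambda_0<\Lambda_1\le\dots\le\Lambda_{N-1}$.

Suppose that a multiple of each $D_i$ is Cartier outside an analytic set $W$ of dimension at most $n-2$. Any $G_x$ which agrees with $\rho^*(\sum a_iD_i)$ outside $\rho^{-1}(W)$ then satisfies \eqref{harmonic}. Taking $a=e_j$ in \eqref{flux} gives
\begin{equation}\label{cartier}
c_{ij}=\sum_Z(D_i\cdot D_j)_Z\int_Z\theta^{n-1}.
\end{equation}
Here $Z$ runs over the $(n-1)$-dimensional components of $D_i\cap D_j$, and $(D_i\cdot D_j)_Z$ is the intersection multiplicity along $Z$.

This applies when $\X$ is smooth. It also applies to a stable degeneration, where the multiplicity along $xy=t^{\ell_Z}$ is $1/\ell_Z$. For $\theta\in c_1(K_\X)$ we recover \eqref{weights}.

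\subsection{Test functions}

We need to represent $G_x$ by a curvature form which is bounded above by a form coming from $\X$. This is possible up to a small error. The construction is a variant of the approximation of numerical pull-backs by ideals, as in \cite{BdFF}.

\begin{prop}\label{test}
Let $a\in\R^I$. There is $A>0$ such that for every $\eps>0$ one can find a resolution $\Y'$ with central fiber $\sum_{j\in J'}b_jE_j$, a vector $y\in\R^I$, a Kähler form $\kappa$ on $\X$ and a smooth function $\psi$ on $\X\setminus X_0$ with the following properties.
\begin{enumerate}
\item[i)] We have $|y_i-a_i|\le\eps$, and $\psi=y_iL+O(1)$ locally near $D_i\setminus\Sing(X_0)$. Moreover $|\psi|\le AL+O(1)$ on $X_t$.
\item[ii)] The form $dd^c\psi$ extends to a smooth closed form $\alpha$ on $\Y'$, and $\alpha\le\kappa$.
\item[iii)] We have
$$\sum_{i\in I}\Big|\int_{E_i}\alpha\wedge\theta^{n-1}+Q(a,e_i)\Big|+\sum_{j\in J'\setminus I}b_j\Big|\int_{E_j}\alpha\wedge\theta^{n-1}\Big|\le\eps.$$
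\end{enumerate}
\end{prop}

\begin{proof}
Fix a resolution $\rho:\Y\to\X$ with a divisor $F$ as above, a minimizer $x$ extending $a$, and an integer $A\ge\max|x_j|+1$. Let $J_1$ be the set of $j$ with $\dim\rho(E_j)=n-1$.

For $j\in J_1$, the connected components of the general fibers of $E_j\to\rho(E_j)$ form a connected family of smooth curves. Call $C_j$ their numerical class. There is an analytic set $W\subset X_0$ of dimension at most $n-2$ such that every curve contracted to a point outside $W$ has one of these classes.

The number $(G_x\cdot E_j\cdot\theta^{n-1})$ is a positive multiple of $(G_x\cdot C_j)$, so the latter vanishes by \eqref{harmonic}. Hence $G_x+\delta F$ has negative degree on each $C_j$ when $\delta>0$. We can therefore choose a $\Q$-divisor $G$ supported on $Y_0$, as close to $G_x$ as we like, with $(G\cdot C_j)<0$ for all $j\in J_1$. Then $-G$ is $\rho$-ample over $\X\setminus W$.

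For a large and divisible integer $r$, consider the fractional ideal $\mathfrak a=\rho_*\gO_\Y(-rG)$. It generates $\gO_\Y(-rG)$ over $\X\setminus\rho(F)$, and also over a chosen general point of each $(n-1)$-dimensional component of $\rho(F)$. So it does so outside the preimage of an analytic set $W'\subset\Sing(X_0)$ of dimension at most $n-2$. Since $-AY_0\le G\le AY_0$, we have
\begin{equation}\label{squeeze}
t^{rA}\gO_\X\subset\mathfrak a\subset t^{-rA}\gO_\X.
\end{equation}

Let $\sigma:\Y'\to\Y$ be a higher resolution which is an isomorphism over $\X\setminus W'$ and satisfies $\mathfrak a\cdot\gO_{\Y'}=\gO_{\Y'}(-rG')$ for some $\Q$-divisor $G'$. The difference $G'-\sigma^*G$ is supported on divisors lying over $W'$, and $\theta^{n-1}$ vanishes identically on these. Thus $(G'\cdot E_j\cdot\theta^{n-1})$ is zero for the new divisors, and equals $(G\cdot E_j\cdot\theta^{n-1})$ for the others. By \eqref{harmonic} and \eqref{flux}, property iii) holds for any $\alpha\in c_1(G')$ once $G$ is close enough to $G_x$.

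It remains to construct $\psi$. Cover a neighbourhood of $X_0$ by finitely many open sets, on each of which $\mathfrak a$ is generated by a tuple $h_\nu$. Choose smooth cut-off functions $\chi_\nu\ge0$, compactly supported in these sets, with $\sum\chi_\nu^2>0$ near $X_0$. Set
$$\psi=-\frac1{2r}\log\sum_\nu\chi_\nu^2|h_\nu|^2.$$
Locally on $\Y'$, this is a smooth function minus $r^{-1}\log|s|$, where $s$ is an equation of $rG'$. So $dd^c\psi$ extends to a smooth form $\alpha\in c_1(G')$. Property i) follows from this and \eqref{squeeze}, with $y_i$ the coefficient of $E_i$ in $G$.

For ii), apply the inequality
$$dd^c\log\sum e^{v_\nu}\ge\frac{\sum e^{v_\nu}dd^cv_\nu}{\sum e^{v_\nu}}$$
to $v_\nu=\log|h_\nu|^2+2\log\chi_\nu$. The functions $\log|h_\nu|$ are plurisubharmonic off $X_0$, and their differences are bounded on the intersections of the supports. Moreover $\chi_\nu^2\,dd^c\log\chi_\nu=\chi_\nu dd^c\chi_\nu-d\chi_\nu\wedge d^c\chi_\nu$ is a smooth form on $\X$. Hence $dd^c\psi\le\kappa$ for a large multiple $\kappa$ of any Kähler form on $\X$.
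\end{proof}

\section{Metric estimates}

\subsection{Convergence without loss of mass}

Near a regular point of $X_0$ the family is a product. Convergence of functions on $X_t$ is understood in such product charts.

\begin{defn}
Let $(\X,\theta)$ be a polarized model. Kähler forms $\omega_t=\theta_t+dd^c\varphi_t$ on $X_t$ \emph{converge without loss of mass} if $\sup\varphi_t\le C$ and there is a dense Zariski open set $U\subset X_0$, disjoint from $\Sing(X_0)$, such that:
\begin{enumerate}
\item[i)] $\varphi_t\to\varphi_0$ in $C^2_{\rm loc}(U)$, and $\omega_0=\theta+dd^c\varphi_0$ is positive definite on $U$;
\item[ii)] $\int_U\omega_0^n=V$.
\end{enumerate}
\end{defn}

The sets $U_i=U\cap D_i$ are connected. For functions $f_t$ on $X_t$ and $a\in\R^I$, we write $f_t\rightsquigarrow a$ if $f_t$ tends to the constant $a_i$ locally in measure on $U_i$, for each $i$. We also use this notation along sequences $t\to0$.

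\begin{lem}\label{mixed}
Assume that $\omega_t$ converges without loss of mass. Then $\int_{U_i}\omega_0^n=m_i$. Moreover, for every smooth closed real $(1,1)$-form $\gamma$ on a resolution,
$$\int_{U_i}\gamma\wedge\omega_0^{n-1}=\int_{E_i}\gamma\wedge\theta^{n-1}\qquad(i\in I).$$
\end{lem}

\begin{proof}
We use two facts about closed positive $(1,1)$-currents in big and nef classes on a compact Kähler manifold. First, the mass of a non-pluripolar product is at most the corresponding intersection number \cite{BEGZ}. Second, the sum of two currents of full Monge-Ampère mass has full Monge-Ampère mass \cite{DDL}.

Being bounded above, $\varphi_0$ extends to a $\theta$-psh function on $E_i$, where $\theta$ is semi-positive and big. Non-pluripolar products involving $\omega_0$ are computed by integration over $U_i$. So $\int_{U_i}\omega_0^n\le m_i$. Equality holds for each $i$ because the sums agree.

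By linearity we may assume that $\gamma$ is Kähler on $E_i$. The second fact gives $\int_{U_i}(\omega_0+\gamma)^n=\int_{E_i}(\theta+\gamma)^n$. Expand both sides. Each term on the left is at most the corresponding term on the right, so they are all equal.
\end{proof}

Since $\omega_t^n$ has total mass $V$, none of it escapes from $U$. Consequently, for uniformly bounded functions,
\begin{equation}\label{isom}
f_t\rightsquigarrow a,\quad f'_t\rightsquigarrow a'\quad\Longrightarrow\quad\int_{X_t}f_tf'_t\,\omega_t^n\to\langle a,a'\rangle.
\end{equation}

\subsection{Kähler-Einstein potentials}

Let $\X$ be a stable degeneration. Choose sections $\eta_0,\dots,\eta_M$ of $rK_{\X/\D}$ which embed $\X$ in $\mathbb P^M\times\D$. They define volume forms $\Omega_t=(\sum|\eta_l|^2)^{1/r}$ on the fibers. Let $\theta$ be $1/r$ times the Fubini-Study form, plus $dd^c|t|^2$. It is a Kähler form on $\X$, and $\theta_t=\frac12dd^c\log\Omega_t$. The Kähler-Einstein form is $\omega_t=\theta_t+dd^c\varphi_t$, where
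\begin{equation}\label{KE}
(\theta_t+dd^c\varphi_t)^n=e^{2\varphi_t}\Omega_t.
\end{equation}

\begin{theo}[{Song \cite{So}; see also \cite{SSW} and \cite[sec. 2]{PS}}]\label{song}
The functions $\varphi_t$ are uniformly bounded above, and converge in $C^\infty_{\rm loc}$ on $X_0\setminus\Sing(X_0)$. The limit of $\omega_t$ is a Kähler-Einstein metric on this set, of volume $(K_\X^n\cdot X_0)$.
\end{theo}

The limit is the metric constructed by Berman and Guenancia \cite{BG}. In our terms, $\omega_t$ converges without loss of mass.

We also need a lower bound for $\varphi_t$. Bounds of this type are due to \cite{DGG} and \cite[prop. 3.1]{SSW}. We include a short proof of the version we use, with a quadratic barrier similar to that of \cite{LT}.

\begin{lem}\label{loglog}
We have $\osc_{X_t}\varphi_t\le n\log L+C$.
\end{lem}

\begin{proof}
Take a resolution with a divisor $F$ as in section 1.1. Let $s_j$ and $s_F$ be the canonical sections of $\gO(E_j)$ and $\gO(F)$. For smooth hermitian metrics put $\tau_j=-\log|s_j|$ and $\tau_F=-\log|s_F|$. Their $dd^c$ extend smoothly to $\Y$, and these functions are $O(L)$ on $X_t$. We choose the metric on $\gO(F)$ and $\delta>0$ so that $\beta=\theta-\delta\,dd^c\tau_F$ is Kähler on $\Y$.

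The form $\omega_{\log}=\beta+\sum d\tau_j\wedge d^c\tau_j$ is a smooth hermitian metric on the logarithmic tangent bundle of $(\Y,Y_{0,\rm red})$. The kernel of $dt/t$ is a subbundle which restricts to $TX_t$, and its determinant is dual to $K_\Y+Y_{0,\rm red}$. Log canonicity says that $K_\Y+Y_{0,\rm red}-\rho^*(K_\X+X_0)$ is effective. Hence $\Omega_t\le C\omega_{\log}^n$ on $X_t$.

The function
$$w=-\frac\delta L\tau_F+\frac{\delta'}{L^2}\sum_j\tau_j^2$$
is uniformly bounded on $X_t$. For $\delta'>0$ small and $L\ge1$, we have on $X_t$
$$\theta+dd^cw\ge\frac\beta L+\frac{2\delta'}{L^2}\sum_j\big(\tau_j\,dd^c\tau_j+d\tau_j\wedge d^c\tau_j\big)\ge\frac c{L^2}\,\omega_{\log}.$$
At a minimum point of $\varphi_t-w$ we have $\omega_t\ge\theta+dd^cw$, so \eqref{KE} gives $e^{2\varphi_t}\ge cL^{-2n}$ there. Thus $\inf\varphi_t\ge-n\log L-C$. The upper bound is in theorem \ref{song}.
\end{proof}

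\subsection{Lower bounds for eigenvalues}

For induced metrics, the following gap is essentially contained in \cite{Yo}.

\begin{lem}\label{gap}
Let $(\X,\theta)$ be a polarized model. Assume that $\theta$ is the pull-back of a Kähler form by a finite map $\X\to\Zs$ which embeds each $X_t$, $t\ne0$. Then $\theta_t$ converges without loss of mass, and $\lambda_N(\theta_t)\ge c$ for small $t$.
\end{lem}

\begin{proof}
For the first claim, take $\varphi_t=0$, and let $U$ be the set of regular points of $X_0$ at which $X_0\to\Zs$ is an immersion.

Cover the image of $X_0$ by finitely many open subsets of $\Zs$ embedded in Euclidean spaces. There $X_t$ is a complex, hence minimal, submanifold, and $\theta_t$ is uniformly equivalent to the Euclidean metric. The Michael-Simon inequality \cite{MS} states that $\|h\|_{L^q}\le C_n\|\nabla h\|_{L^1}$, with $q=2n/(2n-1)$, for compactly supported $h$ on such a submanifold. Applying it to $f^2$ with a partition of unity gives
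$$\Big(\int_{X_t}|f|^{2q}\theta^n\Big)^{1/q}\le C\Big(\En_{\theta_t}(f)+\int_{X_t}f^2\theta^n\Big).$$

Suppose that $\lambda_N(\theta_t)\to0$ along a sequence. By Rellich's theorem, after extraction, the first $N+1$ orthonormal eigenfunctions converge in $L^2_{\rm loc}(U)$ to functions which are constant on each $U_i$. They are bounded in $L^{2q}$ and no volume escapes from $U$, so the limits are still orthonormal. This is impossible in $\R^N$.
\end{proof}

The next proposition transfers such bounds to the Kähler-Einstein metric. It requires neither a diameter bound nor a non-collapsing condition.

\begin{prop}\label{compare}
Let $\theta$ and $\omega=\theta+dd^c\varphi$ be Kähler forms on a compact connected $n$-dimensional manifold. Assume that the metric $g$ of $\omega$ satisfies $\Ric(g)\ge-g$, and that $\osc\varphi\le T$ with $T\ge1$. Then for all $k$,
$$\lambda_k(\omega)\ge c_n\min\big\{T^{-n},\ T^{1-n}\lambda_k(\theta)\big\},$$
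where $c_n>0$ depends only on $n$.
\end{prop}

\begin{proof}
Gradients and balls refer to $g$, and constants depend only on $n$. Put $\nu_p=\theta^p\wedge\omega^{n-p}$ for $0\le p\le n$.

\emph{Step 1: two inequalities of Chern-Levine-Nirenberg type.} Let $p<n$ and $S=\theta^p\wedge\omega^{n-1-p}$. For $\chi$ Lipschitz and $w$ smooth and positive, integration by parts and completion of the square give Picone's inequality
$$-\int\frac{\chi^2}w\,dd^cw\wedge S=\int\Big(\frac{2\chi}w\,d\chi-\frac{\chi^2}{w^2}\,dw\Big)\wedge d^cw\wedge S\le\int d\chi\wedge d^c\chi\wedge S.$$
The right-hand side is at most $\int|\nabla\chi|^2\nu_p$, because $d\chi\wedge d^c\chi\le|\nabla\chi|^2\omega$. We apply this to $w=T+\varphi-\inf\varphi$ and to $w=T+\sup\varphi-\varphi$. Both take values in $[T,2T]$, and we obtain
\begin{align}
\int\chi^2\nu_{p+1}&\le2\int\chi^2\nu_p+2T\int|\nabla\chi|^2\nu_p,\label{up}\\
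\int\chi^2\nu_p&\le2\int\chi^2\nu_{p+1}+2T\int|\nabla\chi|^2\nu_p.\label{down}
\end{align}
With a cut-off of the distance function, \eqref{up} gives $\nu_{p+1}(B(x,r))\le CT\,\nu_p(B(x,r+1/n))$. Iterating,
\begin{equation}\label{balls}
\nu_p(B(x,1))\le CT^p\,\nu_0(B(x,2)).
\end{equation}

\emph{Step 2: smoothing.} Let $P_s=e^{-s\Delta_\omega}$, and let $u\ge0$ be smooth. The Harnack inequality of Li and Yau \cite{LY} gives
$$\sup_{B(x,1)}P_1u\le C\inf_{B(x,2)}P_2u.$$
Let $x$ run over a maximal $1$-separated set. The balls $B(x,1)$ cover the manifold, and the balls $B(x,2)$ have bounded overlap by the Bishop-Gromov inequality. Summing and using \eqref{balls},
\begin{equation}\label{smooth}
\int P_1u\;\nu_p\le CT^p\int P_2u\;\nu_0=CT^p\int u\,\nu_0.
\end{equation}

\emph{Step 3: conclusion.} We may assume that $\lambda=\lambda_k(\omega)\le1$. Let $f$ lie in the span of the first $k+1$ eigenfunctions of $\Delta_\omega$, with $\int f^2\nu_0=1$. Then $f=P_1h$ with $\En_\omega(h)\le e^2\lambda$. The Bakry-Émery estimate \cite{BE} reads $|\nabla P_1h|^2\le e^2P_1|\nabla h|^2$, so \eqref{smooth} yields
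$$\int|\nabla f|^2\nu_p\le CT^p\lambda.$$
For $p=n-1$ this gives $\En_\theta(f)\le CT^{n-1}\lambda$. Applying \eqref{down} to $\chi=f$ for $p=0,\dots,n-1$, we also get
$$1\le2^n\int f^2\theta^n+C'T^n\lambda.$$
If $C'T^n\lambda\ge1/2$ we are done. Otherwise $\int f^2\theta^n\ge2^{-n-1}$ for all such $f$, and the min-max principle gives $\lambda_k(\theta)\le CT^{n-1}\lambda$.
\end{proof}

\section{Convergence of eigenvalues}

\subsection{Proof of theorems A and B}

We assume theorem C for the moment.

\begin{proof}[Proof of theorem B]
The normalized base change $\X$ has reduced central fiber. It is finite over $\Zs$, hence Kähler after shrinking the disk \cite{Va}. With the pull-back of $\theta$, it is a polarized model to which lemma \ref{gap} applies. So the hypotheses of theorem C hold. The coordinate $s$ on the new disk satisfies $\log|t|^{-1}=\ell\log|s|^{-1}$, which accounts for the factor $\ell$. The last assertion is \eqref{cartier}.
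\end{proof}

\begin{proof}[Proof of theorem A]
Lemma \ref{gap}, with $\Zs=\X$, gives $\lambda_N(\theta_t)\ge c$. By lemma \ref{loglog} we can apply proposition \ref{compare} with $T=n\log L+C$. This proves ii). In particular $L\lambda_N(\omega_t)\to\infty$, so i) follows from theorem \ref{song}, theorem C and \eqref{cartier}.

For iii) we use a reference metric of Poincaré type, as in \cite{Ti,Ru}. Put $\tau_i=-\log|s_i|$, where $s_i$ is the canonical section of $\gO(D_i)$. We scale the metrics so that each $\tau_i$ is everywhere large. On $X_t$ set
$$\hat\varphi_t=\log L-\sum_i\log\tau_i,\qquad\hat\omega_t=\theta_t+dd^c\hat\varphi_t.$$
Then $\hat\omega_t$ is uniformly equivalent to $\theta_t+\sum\tau_i^{-2}d\tau_i\wedge d^c\tau_i$. In particular
\begin{equation}\label{poinc}
\theta_t\le C\hat\omega_t,\qquad|d\hat\varphi_t|_{\hat\omega_t}\le C.
\end{equation}

Take a chart $(z_0,\dots,z_n)$ with $t=z_0\cdots z_p$, and a point of $X_t$ in it. We renumber so that $\tau_i\asymp\log|z_i|^{-1}$ for $i\le p$, and so that $\tau_0$ is the largest of these at the given point. Then $\tau_0\asymp L$. On $X_t$ we have $dz_0/z_0=-\sum_{i=1}^pdz_i/z_i$, so at this point
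$$\hat\omega_t\asymp\sum_{i=1}^p\frac{|dz_i|^2}{|z_i|^2\tau_i^2}+\sum_{i>p}|dz_i|^2,\qquad\hat\omega_t^n\asymp\frac{\Omega_t}{\tau_1^2\cdots\tau_p^2}\asymp e^{2\hat\varphi_t}\Omega_t.$$
The maximum principle applied to \eqref{KE} now gives $|\varphi_t-\hat\varphi_t|\le C$. By proposition \ref{compare}, with $\hat\omega_t$ in place of $\theta$, it suffices to bound $\lambda_N(\hat\omega_t)$ from below.

For any smooth $f$, Stokes' formula and \eqref{poinc} give
$$\int f^2(\hat\omega_t^n-\theta_t^n)=-2\sum_{p=0}^{n-1}\int f\,df\wedge d^c\hat\varphi_t\wedge\theta_t^p\wedge\hat\omega_t^{n-1-p}\le C\Big(\En_{\hat\omega_t}(f)\int f^2\hat\omega_t^n\Big)^{1/2}.$$
Hence $\int f^2\hat\omega_t^n\le2\int f^2\theta_t^n+C\En_{\hat\omega_t}(f)$. We also have $\En_{\theta_t}\le C\En_{\hat\omega_t}$. By min-max, $\lambda_N(\hat\omega_t)\ge c\min\{1,\lambda_N(\theta_t)\}$, which is bounded below.
\end{proof}

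\subsection{Proof of theorem C}

Let $\omega_t$ converge without loss of mass on $(\X,\theta)$, and write $\En_t=\En_{\omega_t}$. The following lemma is where the mass count of \cite{PS} enters.

\begin{lem}\label{count}
Let $\psi$ be attached to $a$ and $\eps$ by proposition \ref{test}. Let $f_t$ be Lipschitz functions with $|f_t|\le B$ and $f_t\rightsquigarrow a'$. Then
$$\limsup_{t\to0}\big|\En_t(f_t,\psi)-nQ(a,a')\big|\le nB\eps.$$
\end{lem}

\begin{proof}
Let $\gamma$ be a smooth closed semi-positive $(1,1)$-form on $\Y'$. The positive measure $\gamma\wedge\omega_t^{n-1}$ on $X_t$ has total mass
$$\int_{X_t}\gamma\wedge\theta^{n-1}=\sum_{j\in J'}b_j\int_{E_j}\gamma\wedge\theta^{n-1}.$$
On compact subsets of $U$, its density converges uniformly to that of $\gamma\wedge\omega_0^{n-1}$. By lemma \ref{mixed}, this limit accounts exactly for the terms with $j\in I$. The mass which escapes from $U$ is therefore the sum of the other terms. Exhausting $U$ by compact sets, we get
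$$\limsup_{t\to0}\Big|\int_{X_t}f_t\,\gamma\wedge\omega_t^{n-1}-\sum_{i\in I}a'_i\int_{E_i}\gamma\wedge\theta^{n-1}\Big|\le B\sum_{j\notin I}b_j\int_{E_j}\gamma\wedge\theta^{n-1}.$$

We apply this to $\gamma=\kappa$ and to $\gamma=\kappa-\alpha$. For $j\notin I$ we have $\int_{E_j}\kappa\wedge\theta^{n-1}=0$, since both forms come from $\X$ and the image of $E_j$ has dimension less than $n$. We subtract the two estimates and use property iii) of proposition \ref{test}, together with $|a'_i|\le B$. This gives
$$\limsup_{t\to0}\Big|\int_{X_t}f_t\,\alpha\wedge\omega_t^{n-1}+Q(a,a')\Big|\le B\eps.$$
Finally $\En_t(f_t,\psi)=-n\int_{X_t}f_t\,\alpha\wedge\omega_t^{n-1}$ by Stokes' formula.
\end{proof}

\begin{prop}\label{gamma}
The forms $L\En_t$ converge to $nQ$ in the following sense.
\begin{enumerate}
\item[i)] If $f_t$ are Lipschitz and $f_t\rightsquigarrow a$ along a sequence, then $\liminf L\En_t(f_t)\ge nQ(a)$ along it.
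\item[ii)] There are linear maps $R_t:\R^I\to C^\infty(X_t)$ such that, for each $a$, the functions $R_ta$ are uniformly bounded, $R_ta\rightsquigarrow a$, and $L\En_t(R_ta)\to nQ(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $a$ and $\eps$, and put $u_t=\psi/L$ on $X_t$. Then $|u_t|\le A+1$ for small $t$, and $u_t\rightsquigarrow y$. Lemma \ref{count} with $f_t=u_t$ gives
\begin{equation}\label{energy}
\limsup L\En_t(u_t)\le nQ(a,y)+n(A+1)\eps\le nQ(a)+C_a\eps,
\end{equation}
where $C_a$ does not depend on $\eps$.

For i), we truncate $f_t$ at $\pm B$, where $B=\max|a_i|$. This preserves the limit and does not increase the energy. Since $\En_t(f_t-u_t)\ge0$,
$$L\En_t(f_t)\ge2\En_t(f_t,\psi)-L\En_t(u_t).$$
By lemma \ref{count} and \eqref{energy}, the lower limit of the right-hand side is at least $nQ(a)-(2nB+C_a)\eps$. We then let $\eps\to0$.

For ii), take $a=e_i$ and let $\eps$ tend to zero slowly enough as $t\to0$. As $A$ does not depend on $\eps$, we obtain uniformly bounded functions $R_te_i\rightsquigarrow e_i$ with $\limsup L\En_t(R_te_i)\le nQ(e_i)$. We extend $R_t$ by linearity.

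The non-negative quadratic forms $a\mapsto L\En_t(R_ta)$ are bounded. Let $Q'$ be a limit point. By i), $Q'-nQ$ is positive semi-definite, and by construction it vanishes on each $e_i$. Hence $Q'=nQ$.
\end{proof}

\begin{proof}[Proof of theorem C]
Norms of functions are taken in $L^2(X_t,\omega_t^n)$. By \eqref{isom}, $R_t$ is asymptotically an isometric embedding. The min-max principle and proposition \ref{gamma} ii) give $\limsup L\lambda_k(\omega_t)\le n\Lambda_k$ for $k\le N-1$.

Assume now that $L\lambda_N(\omega_t)\to\infty$. Let $f_{0,t},\dots,f_{N-1,t}$ be orthonormal eigenfunctions for the first $N$ eigenvalues, and $\Pi_t$ the orthogonal projection onto their span $H_t$. For each $a$,
$$\|R_ta-\Pi_tR_ta\|^2\le\frac{L\En_t(R_ta)}{L\lambda_N(\omega_t)}\longrightarrow0.$$
So $\Pi_tR_t:\R^I\to H_t$ is asymptotically isometric. Both spaces have dimension $N$, so it is bijective for small $t$. From any sequence $t\to0$ we can therefore extract a subsequence along which
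\begin{equation}\label{eigenf}
\|f_{k,t}-R_ta^k\|\to0\qquad(0\le k\le N-1),
\end{equation}
for some orthonormal basis $a^0,\dots,a^{N-1}$ of $\R^I$. In particular $f_{k,t}\rightsquigarrow a^k$.

Let $a=\sum_{l\le k}\xi_la^l$ be a unit vector. Proposition \ref{gamma} i), applied to $\sum_{l\le k}\xi_lf_{l,t}$, gives
$$nQ(a)\le\liminf L\lambda_k(\omega_t)$$
along the subsequence. By min-max for $Q$, this lower limit is at least $n\Lambda_k$. As the sequence was arbitrary, $L\lambda_k(\omega_t)\to n\Lambda_k$.
\end{proof}

The proof also shows that $Q(a^k)\le\Lambda_k$ for every $k$. By induction on $k$, it follows that $\Delta_\Gamma a^k=\Lambda_ka^k$. So \eqref{eigenf} says that the eigenfunctions converge, along subsequences, to eigenvectors of the graph.

\section{Applications and remarks}

\subsection{The heat flow on the hybrid space}

Let $\X$ be a stable degeneration, and $X^{\rm hyb}$ the hybrid space of \cite{BJ}. Let $v_i$ be the divisorial valuation of $D_i$, viewed as a point of the non-archimedean central fiber. The main result of \cite{PS} is that $\omega_t^n$ converges to $\sum m_i\delta_{v_i}$ on $X^{\rm hyb}$.

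Theorem A adds a dynamical statement: at the time scale $L$, Brownian motion on $X_t$ becomes a Markov chain on the points $v_i$. For a function $h$ on $X^{\rm hyb}$ we write $h(v)=(h(v_i))_{i\in I}$.

\begin{prop}
Let $h,h'$ be continuous functions on $X^{\rm hyb}$, and let $s>0$. As $t\to0$,
\begin{align*}
\int_{X_t}h'\,e^{-sL\Delta_{\omega_t}}h\;\omega_t^n&\longrightarrow\big\langle h'(v),e^{-sn\Delta_\Gamma}h(v)\big\rangle,\\
\frac1L\int_{X_t}h'\,\Delta_{\omega_t}^{-1}h\;\omega_t^n&\longrightarrow\frac1n\big\langle h'(v),\Delta_\Gamma^{-1}h(v)\big\rangle,
\end{align*}
where the inverses are the Green operators, which vanish on constants.
\end{prop}

\begin{proof}
Over a closed subdisk, $X^{\rm hyb}$ is the projective limit of the compact hybrid spaces of the snc models dominating $\X$ \cite{BJ}. By the Stone-Weierstrass theorem, $h$ is a uniform limit of continuous functions coming from these spaces. Such a function tends to its value at $v_i$, locally uniformly on a dense Zariski open subset of $D_i$. Hence $h|_{X_t}$ is uniformly bounded and $h|_{X_t}\rightsquigarrow h(v)$.

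Along a subsequence as in \eqref{eigenf}, formula \eqref{isom} gives $\int hf_{k,t}\,\omega_t^n\to\langle h(v),a^k\rangle$, and likewise for $h'$. Now expand both integrals in eigenfunctions. The terms with $k\le N-1$ converge to the stated limits. The remaining terms contribute at most $Ce^{-sL\lambda_N(t)}$ and $C/(L\lambda_N(t))$ respectively, and both bounds tend to zero.
\end{proof}

\subsection{Hypersurfaces}

Let $P_1,\dots,P_N$ and $P$ be general forms on $\mathbb P^{n+1}$, of degrees $d_1,\dots,d_N$ and $d=\sum d_i\ge n+3$. The pencil
$$X_t=\{P_1\cdots P_N+tP=0\}$$
is a stable degeneration with $K_\X=\gO(d-n-2)$ and all $\ell_Z=1$. Its total space is singular when $n,N\ge2$. Here
$$m_i=(d-n-2)^nd_i,\qquad c_{ij}=(d-n-2)^{n-1}d_id_j.$$
On the hyperplane $\sum d_ia_i=0$, the operator $\Delta_\Gamma$ is multiplication by $d/(d-n-2)$. The Kähler-Einstein metrics therefore satisfy
$$\lambda_1(t)\sim\dots\sim\lambda_{N-1}(t)\sim\frac{nd}{(d-n-2)\log|t|^{-1}},$$
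whatever the partition of $d$. For the Fubini-Study form in $c_1(\gO(1))$, theorem B gives $nd/\log|t|^{-1}$ instead.

\subsection{The next eigenvalue}

The factor $(\log\log|t|^{-1})^{-n}$ in theorem A ii) comes only from the oscillation of the potential in lemma \ref{loglog}. The proof of iii) shows that it can be removed whenever $\varphi_t$ stays at bounded distance from potentials $\hat\varphi_t$ satisfying \eqref{poinc}. We have checked this here only for normal crossing models.

\begin{qu}
Is $\lambda_N(t)$ bounded away from zero for the Kähler-Einstein metrics of every stable degeneration?
\end{qu}

\end{document}
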